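\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\eps}{\varepsilon}

\title{Euler characteristic of sections and failure of the kinematic formula for sets with a normal cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the existence of a normal cycle does not imply the principal kinematic formula, and that a compact set is not determined by its normal cycle. The counterexample is a topological ball of $\R^3$ with $\C^1$ boundary and arbitrarily large surface area, whose normal cycle is that of the round ball. The formula fails for this set and any segment. The example comes from a flexibility theorem: after a $\C^1$ modification of a piece of the sphere, the Euler characteristics of the sections by half-spaces can be given arbitrary measurable integer values, almost everywhere in a set of half-spaces with non-empty interior. We also deduce that having a normal cycle is not a local property, and is not inherited by generic intersections with a ball.
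\end{abstract}

\textbf{keywords:} Euler characteristic, normal cycle, kinematic formula, intrinsic volumes, corrugations

\section*{Introduction}

The principal kinematic formula is the basic identity of integral geometry. For sufficiently regular compact sets $A,B\subset\R^3$ it reads
\begin{align}\label{eq:pkf}
\int\chi(A\cap gB)\,dg=V_0(A)V_3(B)+\tfrac12V_1(A)V_2(B)+\tfrac12V_2(A)V_1(B)+V_3(A)V_0(B).
\end{align}
Here $\chi$ is the Euler characteristic and the $V_k$ are the intrinsic volumes, with $V_3=\Vol$. The measure $dg$ on rigid motions is the product of Lebesgue measure and the invariant probability on rotations. The formula is known for sets of positive reach \cite{Fed59}, for subanalytic sets \cite{Fu94}, for WDC sets, which are defined by differences of convex functions \cite{FPR}, and for suitable unions of the latter \cite{Pok}.

In all these classes, $V_0,V_1,V_2$ are integrals of fixed differential forms over the \emph{normal cycle}. We use its general definition \cite{Fu94,PR}. A Legendrian cycle is a compactly supported integral $2$-current on $\R^3\times S^2$ which has no boundary and annihilates the contact form. Let $\pi$ be the projection on $S^2$, and put $H_{\nu,t}=\{\xi:\langle\xi,\nu\rangle\leqslant t\}$. A Legendrian cycle $N$ is the normal cycle of the compact set $A$ if its slices satisfy
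\begin{align}\label{eq:normal}
\langle N,\pi,-\nu\rangle(H_{\nu,t}\times S^2)=\chi(A\cap H_{\nu,t})\quad\text{for a.e. }(\nu,t)\in S^2\times\R.
\end{align}
By Fu's uniqueness theorem there is at most one such cycle, denoted $N(A)$.

It is a long-standing problem to find how little regularity is needed for \eqref{eq:pkf}, see \cite[Sections 1 and 5]{FPR}, \cite{Fu17} and \cite[Section 7.1]{Fu24}. Fu, Pokorn\'y and Rataj formalise it by a list of axioms on a class of sets, the first of which is the existence of normal cycles. This axiom is enough to give a meaning to the right-hand side of \eqref{eq:pkf}. The question treated here is whether it is enough for the formula to hold.

The answer is negative, even for a $\C^1$ domain and a convex set. We construct a $\C^1$ domain $A$, different from the unit ball $\B$, such that
\begin{align}\label{eq:same}
\chi(A\cap H)=\chi(\B\cap H)\quad\text{for almost every half-space }H.
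\end{align}
Thus $N(A)=N(\B)$. The area of $\partial A$ is as large as one wishes, and \eqref{eq:pkf} fails when $B$ is a segment. Almost all non-empty sections $A\cap H$ deformation retract on compact surfaces with boundary, so the example does not depend on the homology theory used to define $\chi$.

\section*{Approach}

For a smooth domain, $\chi(A\cap H)$ is a signed count of boundary points with a prescribed normal. Modifications of the boundary made at different places therefore have additive effects. A small dimple on a flat face adds $+1$ or $-1$, according to its orientation, for a thin set of half-spaces almost parallel to the face.

To act on a given half-space, we first cut in the boundary a groove of length about $r$ and width about $r^{3/2}$, one face of which lies in the given plane. The groove disturbs a set of half-spaces of measure $O(r^2)$. A dimple on its face acts on a set of measure of order $r^{3/2}$, which is much larger. Many such pairs, placed at random, correct any error in $\chi(A\cap H)$ outside a set of small measure.

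This is then iterated. The slopes needed to act on a plane are comparable to the angle at which it meets the boundary. We arrange that all the planes which still carry an error meet the new boundary at a much smaller angle. The iteration then converges in $\C^1$.

\section*{Discussion}

The function $H\mapsto\chi(A\cap H)$ is also known as the Euler characteristic transform. It determines $A$ among compact definable sets, by Schapira's inversion formula \cite{Sch,CMT,GLM}. Relation \eqref{eq:same} shows that, as a function defined almost everywhere, it does not determine a $\C^1$ domain. The closest earlier results that we know of are positive ones. Besides those quoted above, let us mention the normal cycles of Lipschitz manifolds of bounded curvature \cite{RZ} and the continuity theorems of \cite{CC}. We are not aware of an earlier example of a set with a normal cycle that violates \eqref{eq:pkf}.

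The repeated use of thin corrugations is modelled on the Nash--Kuiper construction \cite{Nash,Kui}, and covering a set by small random batches is the nibble method \cite{Rodl}. The way we pass to the limit in a sequence of homeomorphisms is a standard device of geometric topology.

The regularity $\C^1$ cannot be raised to $\C^{1,1}$, since $\C^{1,1}$ domains have positive reach. We do not determine the critical H\"older exponent. The construction needs dimples of both signs, and gives nothing for subsets of the plane. Finally, our result rules out one answer to the problem of \cite{FPR}; it does not characterise the sets for which \eqref{eq:pkf} holds.

\subsection*{Plan}

Section \ref{sec:sections} contains the local formulas for the Euler characteristic and the flexibility result, Theorem \ref{th:flex}. Its consequences for normal cycles, Theorems \ref{th:ball} and \ref{th:local}, are derived in Section \ref{sec:cycles}. The construction is carried out in Section \ref{sec:proofs}.

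\section{Euler characteristic of sections}\label{sec:sections}

\paragraph{Some notation}
Points of $\R^3$ are written $(x,y)$ with $x\in\R^2$. Let $\Omega$ be the closed unit disc, $D_0=\{|x|<1/2\}$, and $b(x)=-\sqrt{1-|x|^2}$. A function $u:\Omega\to\R$ is \emph{admissible} if it is $\C^1$ in the interior of $\Omega$, negative on $D_0$, and equal to $b$ outside $D_0$. It is \emph{smooth} if it is $\C^\infty$ in the interior of $\Omega$. For admissible $u$, the set
\[
A_u=\{(x,y):x\in\Omega,\ u(x)\leqslant y\leqslant -b(x)\}
\]
is a \emph{$\C^1$ ball}, i.e. a compact domain with $\C^1$ boundary that is homeomorphic to $\B=A_b$.

A non-vertical plane is identified with an affine function $\ell(x)=\langle p,x\rangle+t$, and with the point $(p,t)\in\R^3$. The letter $p$ always denotes the slope of $\ell$. The Lebesgue measure of a set $E$ of planes is written $|E|$.

The set $A_u\cap\{y\geqslant\ell(x)\}$ deformation retracts vertically on a part of the upper hemisphere that does not depend on $u$. Only the lower half-spaces matter, and by vertical retraction again they give
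\[
\chi_u(\ell):=\chi\big(A_u\cap\{y\leqslant\ell(x)\}\big)=\chi(\{x\in\Omega:u(x)\leqslant\ell(x)\}).
\]

Say that $\ell$ is \emph{$\delta$-tangent to $u$ at $x$} if
\[
\ell(x)=u(x),\qquad |p-\nabla u(x)|\leqslant\delta .
\]
For a compact $C\subset D_0$, call $J_\delta(u,C)$ the set of planes that are $\delta$-tangent to $u$ at some point of $C$. It is compact. The case $\delta=0$ is ordinary tangency.

\subsection{Local formulas}

Let $u$ be smooth and admissible. Call $\ell$ \emph{generic} for $u$ if $p$ is a regular value of $\nabla u$ and the plane is tangent neither to the graph of $u$ nor to the equator. By Sard's theorem almost every plane is generic. In that case $\{u\leqslant\ell\}$ is a compact surface with boundary, possibly empty, and Morse theory gives the classical formula
\begin{align}\label{eq:morse}
\chi_u(\ell)=\sum_{x:\ \nabla u(x)=p,\ u(x)<\ell(x)}\sign\det\nabla^2u(x).
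\end{align}
Consequently, if the smooth perturbations $\varphi_i$ have disjoint supports and keep $u$ admissible,
\begin{align}\label{eq:add}
\chi_{u+\sum_i\varphi_i}-\chi_u=\sum_i(\chi_{u+\varphi_i}-\chi_u)\quad\text{a.e.}
\end{align}

Call $T(u,\varphi)$ the compact set of planes that are tangent to $u+\tau\varphi$ at a point of $\supp\varphi$, for some $\tau\in[0,1]$.

\begin{lemma}\label{lm:local}
Let $u$ and $u+\varphi$ be smooth and admissible.
\begin{itemize}
\item[(i)] For $\ell\notin T(u,\varphi)$ there is a homeomorphism $h_\ell$ of $\Omega$, depending continuously on $\ell$, such that
\[
\sign(u+\varphi-\ell)\circ h_\ell=\sign(u-\ell).
\]
It is the identity outside $\supp\varphi$, and it preserves each connected component of $\supp\varphi$.
\item[(ii)] Let $R\subset D_0$ be a closed rectangle containing $\supp\varphi$. For a.e. $\ell$ with $\chi_{u+\varphi}(\ell)\neq\chi_u(\ell)$, and for every unit vector $e$, one of the functions $u-\ell$, $u+\varphi-\ell$ has a zero in $R$ at which its gradient is a positive multiple of $e$.
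\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $F_\tau=u+\tau\varphi-\ell$. The function $F_\tau^2+|\nabla F_\tau|^2$ does not vanish on $\supp\varphi$. Hence the vector field
\[
-\frac{\varphi\,\nabla F_\tau}{F_\tau^2+|\nabla F_\tau|^2},
\]
extended by $0$ outside $\supp\varphi$, is smooth in $(x,\tau,\ell)$. Along its trajectories the derivative of $F_\tau$ is $\varphi F_\tau^2/(F_\tau^2+|\nabla F_\tau|^2)$, so the sign of $F_\tau$ is constant. Take for $h_\ell$ the flow from time $0$ to time $1$.

(ii) Assume that $\ell$ is generic for both functions and that $p\notin\nabla u(\partial R)$. The maps $(\nabla F_0,F_0)$ and $(\nabla F_1,F_1)$ send $R$ to $\R^3\setminus\{0\}$ and agree on $\partial R$. Gluing two copies of $R$ and normalising, we get a map from a sphere to $S^2$. Count the preimages of $(0,0,-1)$: by \eqref{eq:morse}, the degree is $\pm(\chi_{u+\varphi}(\ell)-\chi_u(\ell))$. If the degree is not zero, the map takes the value $(e,0)$.
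\end{proof}

\subsection{Prescribing the Euler characteristic}

\begin{theorem}\label{th:flex}
Let $u$ be smooth and admissible, $D\subseteq D_0$ open, $C\subset D$ compact, and $\delta,\eta>0$. Let $f$ be any measurable integer-valued function of $\ell$ vanishing a.e. outside $J_\delta(u,C)$. Then there is an admissible function $\tilde u$, equal to $u$ outside $D$, such that
\[
|\tilde u-u|\leqslant\eta,\qquad|\nabla\tilde u-\nabla u|\leqslant10\delta,\qquad\chi_{\tilde u}=\chi_u+f\ \text{ a.e.}
\]
Moreover, for a.e. $\ell$ there are a smooth admissible function $u'$ for which $\ell$ is generic, and a homeomorphism $h$ of $\Omega$ equal to the identity outside $D$, such that $\sign(\tilde u-\ell)\circ h=\sign(u'-\ell)$.
\end{theorem}

The last assertion shows that $\chi_{\tilde u}$ is well defined a.e. No integrability is required of $f$. The proof is in Section \ref{sec:proof-flex}. It iterates the following statement, which is proved in Section \ref{sec:proof-stage}.

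\begin{proposition}\label{prop:stage}
Let $u,D,C,\delta,\eta,f$ be as above, and $0<\delta'\leqslant\delta$. There are a smooth admissible $u'$ and a compact $C'\subset D$, with $u'=u$ outside $C'$, such that the following holds.
\begin{itemize}
\item[(a)] $|u'-u|\leqslant\eta$ and $|\nabla u'-\nabla u|\leqslant9\delta$.
\item[(b)] The remaining error $f'=f-(\chi_{u'}-\chi_u)$ satisfies $|\{f'\neq0\}|\leqslant\eta$.
\item[(c)] $f'$ vanishes a.e. outside $J_{\delta'}(u',C')$.
\item[(d)] There are an open set $O$ of planes with $|O^c|\leqslant|\{f\neq0\}|+\eta$, and a continuous family $(h_\ell)_{\ell\in O}$ of homeomorphisms of $\Omega$, such that $\sign(u'-\ell)\circ h_\ell=\sign(u-\ell)$. Each $h_\ell$ is the identity outside $D$ and moves points by at most $\eta$.
\end{itemize}
\end{proposition}

\section{Normal cycles}\label{sec:cycles}

\begin{theorem}\label{th:ball}
For every $a\geqslant4\pi$ there is a $\C^1$ ball $A$ such that
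\[
\B\subset A\subset2\B,\qquad\Area(\partial A)>a,\qquad N(A)=N(\B).
\]
Formula \eqref{eq:pkf} fails for $A$ and every segment $B$ of positive length.
\end{theorem}

\begin{proof}
Choose a smooth admissible $u$ with $-3/2\leqslant u<b$ on $D_0$ and $u(0)<-2/\sqrt3$. Let it oscillate enough to have $\Area(\partial A_u)>a$. By Lemma \ref{lm:local}(i), $f=\chi_b-\chi_u$ vanishes a.e. outside $T=T(b,u-b)$. We check that $T\subseteq J_\delta(u,C)$ for some $\delta$ and some compact $C\subset D_0$.

Let $\ell\in T$ be tangent to $b+\tau(u-b)$ at $x_1\in\cl D_0$, so that $u(x_1)\leqslant\ell(x_1)\leqslant b(x_1)$. If $x_1\in\partial D_0$, then $\ell$ is tangent to $b$ there and $\ell(0)=-2/\sqrt3>u(0)$. The inequality $\ell(0)>u(0)$ persists for $x_1$ near $\partial D_0$, uniformly in $\tau$. Hence $u-\ell$ takes a non-positive value, at $0$ or at $x_1$, in a compact subset of $D_0$ independent of $\ell$.

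Next, the strictly convex function $b-\ell$ is positive somewhere on $\partial D_0$. This follows from $(b-\ell)(x_1)\geqslant0$ if $x_1\in D_0$, and from tangency otherwise. Therefore $u-\ell$ is positive somewhere in $D_0$. As $T$ is compact, this also happens in a compact subset of $D_0$ independent of $\ell$. There is thus a closed disc $C\subset D_0$ in which every $u-\ell$, $\ell\in T$, has a zero. The slopes being bounded, $T\subseteq J_\delta(u,C)$ for $\delta$ large.

Apply Theorem \ref{th:flex} with an open disc $D\supset C$ such that $\cl D\subset D_0$, and put $A=A_{\tilde u}$. Then \eqref{eq:same} holds, so $N(\B)$ satisfies \eqref{eq:normal} for $A$. For $\eta$ small we have $\tilde u<b$ on $D_0$ and $A\subset2\B$. We also have $\Area(\partial A)>a$, because the area of a graph is lower semicontinuous under uniform convergence.

Let $B$ be a segment of length $L$. Since $V_2(A)=V_2(\B)=2\pi$, the right-hand side of \eqref{eq:pkf} is $\Vol(A)+\pi L$. On the other hand, almost every segment $gB$ is transverse to the $\C^1$ surface $\partial A$ and has no endpoint on it. Then $2\chi(A\cap gB)$ is the number of endpoints of $gB$ in $A$, plus $\#(\partial A\cap gB)$. The Crofton formula for rectifiable surfaces \cite[3.2.26]{Fed69} gives
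\[
\int\chi(A\cap gB)\,dg=\Vol(A)+\frac L4\Area(\partial A)>\Vol(A)+\pi L.\qedhere
\]
\end{proof}

\begin{remark}
In this example $N(A)$ lies over $A$, but not over $\partial A$. Adding the latter requirement to the definition does not restore \eqref{eq:pkf}. Let $\Sigma$ and $\Sigma_0$ be the graphs of $\tilde u$ and $b$ over $\cl D_0$, and $\Gamma$ their common boundary circle.

We have $\chi(\Sigma\cap H)=\chi(\Sigma_0\cap H)$ for a.e. $H$. Indeed, by the last assertion of Theorem \ref{th:flex} we may compute as if $\tilde u$ were smooth. For lower half-spaces the equality follows from $\chi_{\tilde u}=\chi_b$ and additivity. For upper ones, note that in $\cl D_0$ the sum $\chi(\{\tilde u\leqslant\ell\})+\chi(\{\tilde u\geqslant\ell\})$ is one plus half the number of zeros of $b-\ell$ on $\partial D_0$.

Since $\B\cap\Sigma=\Gamma$, the set $A'=\B\cup\Sigma$ has the normal cycle $N(\B)+N(\Sigma_0)-N(\Gamma)$, which lies over $\partial A'$. For $A'$ and a segment of length $L$, the two sides of \eqref{eq:pkf} differ by $\frac L2(\Area(\Sigma)-\Area(\Sigma_0))>0$.
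\end{remark}

The next result shows that essentially any set for which the right-hand side of \eqref{eq:normal} makes sense is an isolated part of a set with a normal cycle.

\begin{theorem}\label{th:local}
\begin{itemize}
\item[(i)] Let $X\subset\rho\B$ be a compact set such that $\chi(X\cap H)$ is defined for a.e. half-space $H$ and is measurable in $H$. There are disjoint $\C^1$ balls $A_1,\dots,A_m$ outside $\rho\B$ such that $X\cup A_1\cup\dots\cup A_m$ has a normal cycle.
\item[(ii)] There is a compact $\C^1$ domain $A$ with a normal cycle such that $A\cap g(3\B)$ has no normal cycle for all $g$ in a non-empty open set of motions.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $C=\{|x|\leqslant1/4\}$. The horizontal plane that meets the graph of $b$ over the circle $|x|=1/8$ is interior to $J_1(b,C)$. Move the origin to a point of this plane at distance $3$ from the centre of the ball. Theorem \ref{th:flex} then lets us change the Euler characteristic at will on the half-spaces $H_{\nu,t}$ with $\nu\in V$ and $|t|<t_0$, and leave it unchanged a.e. elsewhere. Here $V\subset S^2$ is a non-empty open set and $t_0>0$. The modified ball stays in the shell $\{1\leqslant|\xi|\leqslant5\}$.

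Cover $S^2$ by rotated copies $V_1,\dots,V_m$ of $V$. Let $B_k$ be the image of the ball under the $k$-th rotation followed by the dilation of ratio $\Lambda^k$, where $\Lambda>\max(5,\rho,\rho/t_0)$. The function
\[
f(\nu,t)=\chi(X)\mathbf 1_{\{0\in H_{\nu,t}\}}-\chi(X\cap H_{\nu,t})
\]
vanishes for $|t|>\rho$. Write $f=\sum_kf_k$, where $f_k$ is the restriction of $f$ to $\nu\in V_k\setminus\bigcup_{j<k}V_j$. Modify $B_k$ into $A_k$ so as to add $f_k$. The $A_k$ lie in disjoint shells outside $\rho\B$, and $\chi(X)N(\{0\})+\sum_kN(B_k)$ satisfies \eqref{eq:normal} for the union.

(ii) The left-hand side of \eqref{eq:normal} is bounded in modulus by the mass of the slice, which is integrable in $\nu$ \cite[4.3.2]{Fed69}. So $\chi(X\cap H)$ is locally integrable whenever $X$ has a normal cycle. Theorem \ref{th:flex}, with $u=b$ and a non-integrable $f$, therefore gives a $\C^1$ ball $X\subset2\B$ without normal cycle. Apply (i) with $\rho=4$ and call $A$ the union. Then $A\cap g(3\B)=X$ for $g$ close to the identity.
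\end{proof}

\begin{remark}
Almost every half-space of $\R^d$, $d>3$, meets $\R^3$ in a half-space, and this correspondence is a submersion. Viewing the above sets in $\R^d$, we get in every dimension $d\geqslant3$ that the normal cycle does not determine the set, and that the class of sets with a normal cycle is not stable under generic intersections with a ball.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:flex}}\label{sec:proof-flex}

Decrease $\eta$ so that $u+\eta<0$ on $\cl D_0$. Put $u_0=u$, $f_0=f$, $\delta_0=\delta$, and $\delta_n=2^{-n}\delta/9$ for $n\geqslant1$. We pass from $(u_n,f_n)$ to $(u_{n+1},f_{n+1})$ by Proposition \ref{prop:stage}, with $\delta_n,\delta_{n+1},\eta_n$ in place of $\delta,\delta',\eta$. Property (c) allows us to continue. We take $\eta_0=\eta/2$ and $\eta_n\leqslant\eta_{n-1}/2$, with a further restriction given below.

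By (a), $u_n-u$ converges in $\C^1$. The limit $\tilde u$ of $u_n$ is admissible and satisfies the two announced bounds. Call $O_n$ and $h^n_\ell$ the objects given by (d) at step $n$. For $n\geqslant1$,
\begin{align}\label{eq:summable}
\chi_{u_n}+f_n=\chi_u+f,\qquad|\{f_n\neq0\}|\leqslant\eta_{n-1},\qquad|O_n^c|\leqslant\eta_{n-1}+\eta_n .
\end{align}
It remains to control the topology of $\{\tilde u\leqslant\ell\}$.

For $1\leqslant k<n$ and $\ell\in O_k\cap\dots\cap O_{n-1}$, put $h^{k,n}_\ell=h_\ell^{n-1}\circ\dots\circ h_\ell^k$. Let $\mu_{k,n}(\ell)$ be the smaller of
\[
\inf_{|x-x'|\geqslant1/n}|h_\ell^{k,n}(x)-h_\ell^{k,n}(x')|
\quad\text{and}\quad
\inf_{x:\ |(u_k-\ell)(x)|\geqslant1/n}\big|(u_n-\ell)(h_\ell^{k,n}(x))\big| .
\]
By compactness of $\Omega$, this function is positive and lower semicontinuous. It is known before $\eta_n$ is chosen. We take $\eta_n$ so small that the set of planes with $|(p,t)|\leqslant n$, for which some $\mu_{k,n}(\ell)$ is defined and at most $n\eta_n$, has measure at most $2^{-n}$.

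By \eqref{eq:summable} and the Borel--Cantelli lemma, for a.e. $\ell$ there is $k$ such that
\begin{itemize}
\item $\ell$ is generic for $u_k$, and $\chi_{u_k}(\ell)=\chi_u(\ell)+f(\ell)$,
\item $\ell\in O_n$ for all $n\geqslant k$,
\item $\mu_{k,n}(\ell)>n\eta_n$ for all large $n$.
\end{itemize}
Fix such $\ell$ and $k$. The maps $h_\ell^{k,n}$ converge uniformly to a continuous surjection $h$ of $\Omega$, equal to the identity outside $D$, and $|h-h_\ell^{k,n}|\leqslant2\eta_n$. If $x\neq x'$, then $|h(x)-h(x')|\geqslant(n-4)\eta_n>0$ for large $n$. Hence $h$ is a homeomorphism.

Since $|\tilde u-u_n|\leqslant2\eta_n$ and $\tilde u-\ell$ is Lipschitz on $\cl D_0$, there is $c_\ell$ such that
\[
\big|(\tilde u-\ell)(h(x))-(u_n-\ell)(h_\ell^{k,n}(x))\big|\leqslant c_\ell\,\eta_n,\qquad x\in\Omega .
\]
The number $(u_n-\ell)(h_\ell^{k,n}(x))$ has the sign of $(u_k-\ell)(x)$. If this sign is not zero, its modulus exceeds $n\eta_n$ for large $n$. In all cases $(\tilde u-\ell)(h(x))$ has the sign of $(u_k-\ell)(x)$. This proves the last assertion with $u'=u_k$, and gives $\chi_{\tilde u}(\ell)=\chi_{u_k}(\ell)=\chi_u(\ell)+f(\ell)$.\qed

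\subsection{Proof of Proposition \ref{prop:stage}}\label{sec:proof-stage}

The function $u$ and the numbers $\delta,\delta'$ are fixed throughout. We first describe a single perturbation, then prove two lemmas on the placement of perturbations, and finally assemble them.

\paragraph{Notation}
The plane with slope $p$ through the point $(x,u(x))$ is
\[
\Pi(p,x)=(p,\,u(x)-\langle p,x\rangle).
\]
A \emph{site} is an element of the open set
\[
\mathcal S=\{(p,x)\in\R^2\times D:\ 0<|p-\nabla u(x)|<2\delta\}.
\]
The map $\Pi$ is a submersion on $\mathcal S$, and in particular it is open there.

Fix a smooth function $\alpha:\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$, with $|\alpha'|\leqslant3$. On $\R^2$, let $\psi(x)=c_0\exp(-1/(1-4|x|^2))$ for $|x|<1/2$ and $\psi=0$ elsewhere. We choose $c_0>0$ so that $\max|\nabla\psi|=1$; then $\psi\leqslant1/2$.

Let $(p^*,x^*)$ be a site, $\ell^*=\Pi(p^*,x^*)$ and $q^*=p^*-\nabla u(x^*)$. Use orthonormal coordinates $(s,z)$ centred at $x^*$, with the $z$-axis directed along $q^*$. Given $r\in(0,1)$, $\eps\in[0,\delta'/10]$ and $\sigma=\pm1$, put $w=r^{3/2}$. Define the \emph{groove} $\gamma$ and the \emph{dimple} $\beta$ by
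\[
\gamma=\alpha(s/r)\,\alpha(z/w)\,(\ell^*-u),\qquad\beta(x)=-\sigma\eps w\,\psi\Big(\frac{x-x^*}{w}\Big),
\]
and let $\varphi=\gamma+\beta$. The perturbation $\varphi$ is supported in the rectangle $R=\{|s|\leqslant r,|z|\leqslant w\}$. On the \emph{core} $\{|s|\leqslant r/2,|z|\leqslant w/2\}$, which contains $\supp\beta$, we have $u+\gamma=\ell^*$.

\begin{lemma}\label{lm:groove}
There are non-empty bounded open sets $S_{1},S_{-1}\subset\R^2\times\R$ with the following properties. For $r$ small enough, uniformly over sites in a compact subset of $\mathcal S$:
\begin{itemize}
\item[(i)] $\varphi=O(w)$ and $|\nabla\varphi|\leqslant9\delta$.
\item[(ii)] $|T(u,\gamma)|=O(r^2)$, and $T(u+\gamma,\beta)$ lies within distance $3\eps$ of $\ell^*$.
\item[(iii)] Almost everywhere outside $T(u,\gamma)$ we have $\chi_{u+\varphi}-\chi_u=\sigma\mathbf 1_S$, where
\[
S=\{\ell^*+\eps\langle q,\cdot-x^*\rangle+\eps wc:\ (q,c)\in S_\sigma\},\qquad|S|=\eps^3w|S_\sigma|.
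\]
\item[(iv)] Every plane that is $\delta'/2$-tangent to $u$ at a point of $R$ is $\delta'$-tangent to $u+\varphi$ at a point of $R$.
\item[(v)] Almost every plane with $\chi_{u+\varphi}(\ell)\neq\chi_u(\ell)$ is $\delta'$-tangent to $u+\varphi$ at a point of $R$.
\end{itemize}
\end{lemma}

\begin{proof}
On $R$ we have $\ell^*-u=|q^*|z+O(r^2)$ and $\nabla(\ell^*-u)=q^*+O(r)$. Therefore
\begin{align}\label{eq:gamma}
\gamma=O(w),\qquad\partial_s\gamma=O(\sqrt r),\qquad|\partial_z\gamma|\leqslant4|q^*|+O(\sqrt r).
\end{align}
Together with $|\nabla\beta|\leqslant\eps\leqslant\delta/10$, this gives (i).

(ii) Let $\ell\in T(u,\gamma)$. By \eqref{eq:gamma}, the $s$-component of $p-\nabla u(x^*)$ is $O(\sqrt r)$ and its $z$-component is $O(1)$. Also $\ell-u=O(w)$ at the point of tangency, whence
\[
\ell(x^*)-u(x^*)=O(w)+r\,O(\sqrt r)+w\,O(1)=O(w).
\]
The change of variables $(p,t)\mapsto(p,\ell(x^*))$ preserves the measure, so $|T(u,\gamma)|=O(w\sqrt r)=O(r^2)$. If $\ell\in T(u+\gamma,\beta)$, then $|p-p^*|\leqslant\eps$ and $|(\ell-\ell^*)(x^*)|\leqslant\eps w$. This gives the second claim.

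(iii) Outside $T(u,\gamma)$ the groove has no effect, by Lemma \ref{lm:local}(i). We may assume $\eps>0$. By \eqref{eq:morse} and rescaling, the effect of the dimple on the plane $\ell^*+\eps\langle q,\cdot-x^*\rangle+\eps wc$, $q\neq0$, is a.e. the signed number of critical points of $-\sigma\psi-\langle q,\cdot\rangle$ with value less than $c$.

There is no critical point if $|q|>1$. The radial profile of $\psi$ has a single inflection point in $(0,1/2)$. So for $0<|q|<1$ there are exactly two critical points, and they lie on one ray from the origin. The outer one is a saddle, counted $-1$. The inner one is counted $+1$; it is a local minimum if $\sigma=1$ and a local maximum if $\sigma=-1$. The function is strictly monotone on the segment between them. The signed count is therefore $\sigma$ when $c$ lies strictly between the two critical values, and $0$ when $c$ lies above or below both. Let $S_\sigma$ be the set of $(q,c)$ of the first kind.

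For the last two items, put $F_0=u-\ell$ and $F_1=F_0+\varphi$. Take $r$ so small that $\nabla u$ varies by at most $\delta'/10$ on $R$, and $|\partial_s\varphi|\leqslant\delta'/5$.

(iv) Here $|\nabla F_0|\leqslant3\delta'/5$ and $|\partial_sF_1|\leqslant4\delta'/5$ on $R$. If $F_0$ has a zero on $\partial R$ we are done, since $\varphi$ and $\nabla\varphi$ vanish there.

Otherwise $F_0$ has a constant sign on $\partial R$ and a zero inside, so it has a critical point in $R$. Thus $F_0=O(r^2)$ on $R$, uniformly in $\ell$. At the points $(s,z)=(0,\pm w/2)$ we get $F_1=\pm|q^*|w/2+O(r^2)$, and these values have opposite signs for $r$ small. The zero set of $F_1$ in $R$ is then non-empty, compact and disjoint from $\partial R$. At a point of this set where $s$ is maximal, the implicit function theorem forces $\partial_zF_1=0$. There $|\nabla F_1|\leqslant\delta'$.

(v) Apply Lemma \ref{lm:local}(ii) to the two unit vectors of the $s$-axis. We get two zeros, each of $F_0$ or of $F_1$, at which the $z$-derivative vanishes and the $s$-derivatives have opposite signs. These two $s$-derivatives differ by at most $\delta'/10+2\delta'/5=\delta'/2$. Hence $\ell$ is $\delta'/2$-tangent at a point of $R$ to $u+\varphi$ or to $u$. In the second case apply (iv).
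\end{proof}

The next lemma says that small perturbations always leave room for new ones.

\begin{lemma}\label{lm:room}
Let $W\subseteq\mathcal S$ be open and $K\subset\Pi(W)$ compact. There is $d>0$ such that
\[
K\subset\Pi\big(W\setminus(\R^2\times U)\big)
\]
whenever $U$ is a finite union of pairwise disjoint compact sets of diameter less than $d$.
\end{lemma}

\begin{proof}
As $\Pi$ is a submersion and $K$ is compact, there is $d>0$ such that each fibre $W\cap\Pi^{-1}(\ell)$, $\ell\in K$, contains a set $\{p\}\times I$ with $I$ an arc of diameter at least $d$. If the connected set $I$ were contained in $U$, it would lie in one of the pieces of $U$, which is impossible.
\end{proof}

\begin{lemma}\label{lm:batch}
Let $W\subseteq\mathcal S$ be open, $E\subset\Pi(W)$ compact with $|E|>0$, $\sigma=\pm1$ and $0<\lambda\leqslant1/10$. There is a compact $Z\subset W\cap\Pi^{-1}(E)$ with the following property. For $\eps>0$ small enough, and then $r$ small enough, one can find $O(r^{-3/2})$ sites in $Z$ with pairwise disjoint rectangles, and a measurable $G\subseteq E$, such that
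\[
|G|\geqslant\frac\lambda4|E|,\qquad\Big|\Big\{\sum_i\mathbf 1_{S^i}\neq\mathbf 1_G\Big\}\Big|\leqslant10\lambda|G| .
\]
Here $S^i$ is the set $S$ of Lemma \ref{lm:groove}(iii) for the $i$-th site, and the constant in $O(\cdot)$ may depend on $\eps$.
\end{lemma}

\begin{proof}
Split $E$ into finitely many Borel pieces, each covered by a relatively compact chart of $W$ in which $\Pi$ is a coordinate projection. Spread the mass of each piece along the fibres. This gives a bounded probability density $m$, with compact support $Z\subset W\cap\Pi^{-1}(E)$, whose image under $\Pi$ has density $\mathbf 1_E/|E|$.

Let $(p^*,x^*)$ be a random site with density $m$, and let $(q,c)$ be independent and uniform in $S_\sigma$. Put $v=\eps^3w|S_\sigma|$. The random plane
\[
\ell^*+\eps\langle q,\cdot-x^*\rangle+\eps wc=\Pi(p^*+\eps q,x^*)+(0,\eps wc)
\]
has density $\varrho(\ell)=\mathbf P(\ell\in S)/v$. Translations are continuous in $L^1$, and taking images does not increase the total variation distance. Hence for $\eps$ small enough, uniformly in $r\in(0,1)$,
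\[
\big\|\varrho-\mathbf 1_E/|E|\big\|_{L^1}\leqslant\lambda .
\]
Fix such an $\eps$. The set $E'=\{\ell\in E:\varrho(\ell)\leqslant2/|E|\}$ satisfies $\int_{(E')^c}\varrho\leqslant2\lambda$.

Draw $n=\lfloor\lambda|E|/v\rfloor=O(r^{-3/2})$ independent sites. For $r$ small, $nv\geqslant\lambda|E|/2$. Call a point $\ell$ of $S^i$ \emph{wasted} in each of the following cases.
\begin{itemize}
\item $\ell\notin E'$. The mean measure of such points of $S^i$ is at most $2\lambda v$.
\item $\ell\in E'\cap S^j$ for some $j\neq i$. By independence, the mean measure of such points is at most $v\cdot2nv/|E|\leqslant2\lambda v$.
\item The $i$-th rectangle meets another one. As $m$ is bounded with compact support, this has probability $O(nr^2)=O(\sqrt r)$, which is at most $\lambda$ for $r$ small.
\end{itemize}
Choose an outcome in which the measures of the wasted parts add up to at most $5\lambda nv$. Discard the sites whose rectangle meets another one. Let $G$ be the union of the non-wasted parts. These parts are disjoint and lie in $E$, so $|G|\geqslant(1-5\lambda)nv\geqslant nv/2\geqslant\lambda|E|/4$. Outside the wasted parts, the sum of the remaining indicators is $\mathbf 1_G$. Finally $5\lambda nv\leqslant10\lambda|G|$.
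\end{proof}

We now construct $u'=u+\sum_i\varphi_i$, where the $\varphi_i=\gamma_i+\beta_i$ are finitely many perturbations as above, with pairwise disjoint rectangles $R_i\subset D$. Put $\theta=\eta/3$.

The tangent planes of $u$ form a null set, so almost every plane of $J_\delta(u,C)$ lies in $\Pi(\mathcal S)$. Choose a compact set $K\subset\{f\neq0\}\cap\Pi(\mathcal S)$ and an integer $M$ such that
\[
|f|\leqslant M\text{ on }K,\qquad|\{f\neq0\}\setminus K|\leqslant\theta .
\]
Choose $\eps_0\in(0,\delta'/10]$ such that the closed $3\eps_0$-neighbourhood of $K$ has measure at most $|K|+\theta$. Let $d$ be given by Lemma \ref{lm:room} for $\mathcal S$ and $K$.

The perturbations are added in finitely many batches. Each batch has its own parameter $r$ and consists of $O(r^{-3/2})$ sites in a compact subset of $\mathcal S$ fixed before $r$. In each batch we take $r$ so small that Lemma \ref{lm:groove} applies, $|\varphi_i|\leqslant\eta$, admissibility is preserved, and the rectangles lie in $D$ and have diameter less than $\min(d,\eta)$. By Lemma \ref{lm:groove}(ii), a batch contributes $O(\sqrt r)$ to $\sum_i|T(u,\gamma_i)|$. We can therefore also ensure
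\begin{align}\label{eq:grooves}
\sum_i|T(u,\gamma_i)|\leqslant\theta .
\end{align}

\paragraph{Step 1: reducing the angles.}
The first batch has no dimples, i.e. $\eps=0$. Its purpose is to make every plane of $\Pi(Y)$ $\delta'$-tangent to $u'$, where $Y$ is the compact set
\[
Y=\{(p,x):x\in C,\ \delta'/2\leqslant|p-\nabla u(x)|\leqslant\delta\}.
\]
For $p^*\in\R^2$ and a unit vector $e$, let $W(p^*,e)$ be the open set of $(p,x)\in\mathcal S$ such that
\begin{align}\label{eq:W}
(p^*,x)\in\mathcal S,\qquad|p-p^*|<\delta',\qquad0<20\,|\langle p-\nabla u(x),e\rangle|<|\langle p-p^*,e^*(x)\rangle|,
\end{align}
where $e^*(x)$ is a unit vector orthogonal to $p^*-\nabla u(x)$. These sets cover $Y$. Indeed, given $(p,x)\in Y$, take $p^*-p$ small, non-zero and orthogonal to $p-\nabla u(x)$. The last term of \eqref{eq:W} is then positive, and it remains to take $e$ almost, but not exactly, orthogonal to $p-\nabla u(x)$. Hence $\Pi(Y)$ is covered by finitely many compact sets $K_j\subset\Pi(W_j)$, with $W_j=W(p_j^*,e_j)$.

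Say that a closed segment $I$ parallel to $e_j$ \emph{catches} a plane $\ell\in K_j$ if $\{p\}\times I\subset W_j$ and $u-\ell$ has strictly opposite signs at the ends of $I$. This condition is stable under small changes of $\ell$ and small translations of $I$. If $\ell=\Pi(p,x)$ with $(p,x)\in W_j$, all short enough segments centred at $x$ and parallel to $e_j$ catch $\ell$.

We treat the indices $j$ in turn, using only segments shorter than all the constants given by Lemma \ref{lm:room} for the pairs $(W_j,K_j)$. By that lemma, each plane of $K_j$ is caught by a segment that avoids those chosen for the earlier indices. By compactness, $K_j$ is a finite union of compact sets, each caught by a single such segment. After small translations these parallel segments lie on distinct lines. In the end we have finitely many pairwise disjoint segments $I$. Each comes with a pair $(p^*,e)$ and catches a compact set $L_I$ of planes, and the $L_I$ cover $\Pi(Y)$.

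On each $I$, take points $x^*$ at spacing $3r$, starting from one end, and put a groove at each site $(p^*,x^*)$. There are $O(1/r)$ grooves, and for $r$ small their rectangles are disjoint.

Let $\ell\in L_I$. Then $u-\ell$ has a zero on $I$, within distance $3r$ of one of the points $x^*$. Put $\kappa=\langle p-p^*,e^*(x^*)\rangle$. By compactness of $L_I\times I$, $|\kappa|$ is bounded below independently of $r$ and $\ell$. By \eqref{eq:W},
\[
|(\ell-\ell^*)(x^*)|=|(\ell-u)(x^*)|\leqslant\tfrac{3}{20}\,r|\kappa|+O(r^2)<\tfrac12\,r|\kappa|
\]
for $r$ small. Along the $s$-axis of this groove, $\ell-\ell^*$ is affine with slope $\pm\kappa$. It therefore vanishes at an interior point of the core. Near that point $u+\gamma=\ell^*$, and $|p-p^*|<\delta'$. So $\ell$ is $\delta'$-tangent to $u+\gamma$ there.

\paragraph{Step 2: correcting the error.}
Write
\[
f\mathbf 1_K=\sum_{j=1}^M\big(\mathbf 1_{K\cap\{f\geqslant j\}}-\mathbf 1_{K\cap\{f\leqslant-j\}}\big),
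\]
and fix $\lambda\in(0,1/10]$ with $22M\lambda|K|\leqslant\theta$. We treat in turn each of these $2M$ terms, written $\sigma\mathbf 1_{E_0}$.

Suppose that disjoint subsets $G_1,\dots,G_k$ of $E_0$ have been produced, with $k\geqslant0$, and that the rest of $E_0$ has measure larger than $\lambda|K|$. Take a compact subset $E$ of this rest with at least half its measure. Let $U$ be the union of all the rectangles chosen so far, and $W=\mathcal S\setminus(\R^2\times U)$. By Lemma \ref{lm:room}, $E\subset\Pi(W)$. Lemma \ref{lm:batch}, applied with some $\eps\leqslant\eps_0$, gives a new batch and a set $G_{k+1}\subseteq E$. The new sites lie in a compact subset of $W$, so the new rectangles avoid $U$ for $r$ small.

Each batch multiplies the measure of the rest by at most $1-\lambda/8$, so the procedure stops. The indicators $\mathbf 1_{S^i}$ of these batches then add up to $\mathbf 1_{E_0}$ outside a set of measure at most $\lambda|K|+10\lambda\sum_k|G_k|\leqslant11\lambda|K|$. Once all the terms are treated,
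\begin{align}\label{eq:corrected}
\Big|\Big\{\sum_i\sigma_i\mathbf 1_{S^i}\neq f\mathbf 1_K\Big\}\Big|\leqslant\theta .
\end{align}

\paragraph{Step 3: conclusion.}
Let $C'=C\cup\bigcup_iR_i$. The rectangles being disjoint, (a) follows from Lemma \ref{lm:groove}(i).

By \eqref{eq:add} and Lemma \ref{lm:groove}(iii), $\chi_{u'}-\chi_u=\sum_i\sigma_i\mathbf 1_{S^i}$ a.e. outside $\bigcup_iT(u,\gamma_i)$. With \eqref{eq:grooves}, \eqref{eq:corrected} and the choice of $K$, this gives $|\{f'\neq0\}|\leqslant3\theta$, which is (b).

For (c), note that by \eqref{eq:add} almost every plane with $f'(\ell)\neq0$ either has $\chi_{u+\varphi_i}(\ell)\neq\chi_u(\ell)$ for some $i$, or lies in $J_\delta(u,C)$. The first case is settled by Lemma \ref{lm:groove}(v). In the second case, either $\ell\in\Pi(Y)$ and Step 1 applies, or $\ell$ is $\delta'/2$-tangent to $u$ at a point $x\in C$. If $x$ lies in no rectangle, then $u'=u$ near $x$. Otherwise Lemma \ref{lm:groove}(iv) applies. In all cases $\ell\in J_{\delta'}(u',C')$.

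For (d), let $O$ be the complement of the compact set
\[
\bigcup_iT(u,\gamma_i)\ \cup\ \bigcup_iT(u+\gamma_i,\beta_i).
\]
Every site carrying a dimple has $\ell^*\in K$. By Lemma \ref{lm:groove}(ii), \eqref{eq:grooves} and the choice of $\eps_0$, we get $|O^c|\leqslant|K|+2\theta\leqslant|\{f\neq0\}|+\eta$. For $\ell\in O$, apply Lemma \ref{lm:local}(i) first to $u$ and $\sum_i\gamma_i$, then to $u+\sum_i\gamma_i$ and $\sum_i\beta_i$. The composition of the two homeomorphisms preserves each rectangle and is the identity elsewhere. It therefore moves points by at most $\eta$, and the proof is complete.\qed

\end{document}
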